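\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
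\DeclareMathOperator{\Exp}{Exp}

\title{Springer correspondences for imprimitive reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Aubert defined a Springer correspondence for a complex reflection
group by a list of integrality and positivity conditions on the output of
the Lusztig--Shoji algorithm. They proved that such correspondences exist
for the dihedral groups $G(e,e,2)$.

We prove existence in every rank: for all the groups $G(e,e,n)$ and
$G(e,1,n)$, the families of characters form a Springer correspondence, and
the associated ``unipotent variety'' is rationally smooth. The main step is
to show that Shoji's Kostka functions, for every group $G(e,p,n)$ and for
symbols of arbitrary step $r\ge1$ and arbitrary shifts, are polynomials with
nonnegative integer coefficients.
\end{abstract}

\maketitle

\section{Introduction}
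\label{sect:intro}

The Green functions of a reductive group can be recovered by linear algebra
from its Weyl group $W$ and the partition of $\Irr(W)$ given by the Springer
correspondence. This procedure, the Lusztig--Shoji algorithm, makes sense
for any complex reflection group and any ordered partition of its
characters. In general it produces rational functions. For a Weyl group
with its Springer correspondence it produces polynomials with nonnegative
coefficients, because these record stalks of intersection cohomology
complexes. The theory of spetses suggests that this behaviour should
persist for many groups to which no geometry is attached.

Two kinds of partitions have been proposed. Geck and Malle~\cite{GM} used
families of characters, and conjectured on the basis of computer
experiments that the output is polynomial. Shoji~\cite{S1,S2,S5} used
similarity classes of symbols for the groups $G(e,p,n)$. He expressed the
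output in terms of \emph{Kostka functions}, and raised the problem of their
polynomiality and positivity. Achar and Aubert~\cite{AA} turned the
expected properties into a definition of \emph{Springer correspondence}.
Their main theorem constructs and classifies these correspondences for the
dihedral groups; see also the survey~\cite{Ac}. Higuchi~\cite{Hi} later
realized their Green functions by modules, for $G(e,e,2)$ with $e$ odd.

In arbitrary rank, the positivity results known to us concern either Weyl
groups or very particular orders. For Weyl groups we mention Lusztig's work
on special pieces~\cite{Lu} and Kato's Kostka systems~\cite{K1}. For
$G(e,1,n)$ one has the theory of \emph{limit symbols}~\cite{S3}, in which
all classes are singletons. There, positivity comes from the work of
Finkelberg and Ionov~\cite{FI} and Shoji~\cite{S4}, and from that of
Kato~\cite{K2}, who relates the Kostka functions to specializations of
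nonsymmetric Macdonald polynomials. The last paper is the closest
antecedent of ours. Wreath Macdonald positivity~\cite{BF} is a related
statement, for the orders given by symbols of step $1$ with generic shifts.
None of these results covers the families of $G(e,1,n)$ or $G(e,e,n)$ for
$e\ge 3$.

In this paper we prove that the Kostka functions of $G(e,p,n)$ lie in
$\N[t]$ for symbols of every step $r\ge1$ and all shifts
(Theorem~\ref{thm:pos}). We then prove that the families of $G(e,1,n)$ and
$G(e,e,n)$ satisfy all the axioms of Achar and Aubert
(Theorem~\ref{thm:main}). Thus every imprimitive spetsial group has a
Springer correspondence, and the polynomiality predicted by Geck and Malle
holds for these groups. We do not classify Springer correspondences in
higher rank: ours is the one whose Springer representations are the special
characters. The passage from the first theorem to the second is not formal,
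and we show by example that one of the axioms can fail for every step
$r\ge2$.

The idea is to encode a multipartition by a point of $\R^N$, namely its
column lengths plus a real shift depending on the type of symbol. We attach
an orthogonal polynomial to every point of $\R^N$, and follow it as the
point is scaled towards the origin. Several tools are borrowed. Demazure
operators on monomials with real exponents occur in the work of Sahi,
Stokman and Venkateswaran~\cite{SSV}. Our paths are a version, for
nonintegral weights, of the quantum Lakshmibai--Seshadri and alcove paths
of~\cite{LNSSS,OS1}, and the cancellation that gives Schur positivity is
modelled on Littelmann's~\cite{Li}. Reducing $G(e,p,n)$ to smaller wreath
products goes back to~\cite{St,S2}. The vertex operators of
Section~\ref{sect:families} are variants of those of Jing~\cite{Ji} and of
Orr and Shimozono~\cite{OS2}. We prove what we need about all of these.

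Section~\ref{sect:LS} recalls the algorithm and the axioms.
Section~\ref{sect:groups} states the results, and
Section~\ref{sect:compat} compares them with known cases. The two main
theorems are proved in Sections~\ref{sect:proof} and~\ref{sect:families}.

\section{The Lusztig--Shoji algorithm}
\label{sect:LS}

Let $W\subset\GL(V)$ be a finite complex reflection group with $N^*$
reflections. For $\chi\in\Irr(W)$, let $R(\chi)$ be the graded multiplicity
of $\chi$ in the coinvariant algebra of $S(V)$, and let $b_\chi$ be the
valuation of this polynomial. Extend $R$ linearly, and define
$\Omega=(\omega_{\chi,\chi'})$ by
\[
\omega_{\chi,\chi'}=q^{N^*}R(\chi\otimes\chi'\otimes\overline{\det}_V)(q).
\]

A \emph{Lusztig--Shoji datum} $(X,<,a)$ consists of a partition $X$ of
$\Irr(W)$, a total order on $X$, and an order reversing map
$a\colon X\to\N$. We write $\supp\chi$ for the class containing $\chi$, and
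$a_\chi$ for $a(\supp\chi)$. By~\cite[Proposition~2.2]{GM}, in the form
given in~\cite[\S2]{AA}, the equation
\[
P\Lambda P^t=\Omega
\]
has a unique solution over $\Q(q)$ in which $\Lambda$ is block diagonal and
$P_{\psi,\chi}=\delta_{\psi,\chi}q^{a_\chi}$ whenever
$\supp\psi\le\supp\chi$.

\begin{defn}[Achar--Aubert]\label{defn:springer}
Fix a cyclotomic Hecke algebra for $W$, so that families and special
characters are defined. The datum $(X,<,a)$ is a \emph{Springer
correspondence} if the following hold.
\begin{enumerate}
\item On each $\cC\in X$ the minimum of $b$ is $a(\cC)$, and it is attained
by just one character, the \emph{Springer representation} of $\cC$.
\item All special characters are Springer representations.
\item If $\chi$ is special and $\chi'$ belongs to its family, then
$\supp\chi'\le\supp\chi$.
\item $\Lambda$ has entries in $\Z[q]$, and $P$ has entries in $\N[q]$.
\item $q^{a_\psi}$ divides $P_{\psi,\chi}$ for all $\psi,\chi$.
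\end{enumerate}
\end{defn}

Shoji's form of the algorithm is two-sided. For class functions $f,g$ put
\[
\langle f,g\rangle=\frac1{|W|}\sum_{w}f(w)g(w^{-1}),\qquad
f^\natural(w)=f(w)\det\nolimits_V(1-tw^{-1}),\qquad
\bar f(w)=f(w^{-1}).
\]
Then
\begin{equation}\label{eqn:swap}
\langle f^\natural,g\rangle=\langle(\bar g)^\natural,\bar f\rangle .
\end{equation}
The matrix $(\langle\chi^\natural,\psi\rangle)$ is the identity at $t=0$.
Given $(X,<)$, block Gaussian elimination therefore produces unique
elements $K^\pm_\chi=\sum_\psi K^\pm_{\psi,\chi}(t)\,\psi$ such that
\begin{equation}\label{eqn:Kdefn}
\begin{aligned}
K^\pm_{\psi,\chi}&=\delta_{\psi,\chi}
 &&\text{if $\supp\psi\le\supp\chi$},\\
\langle (K^+_\chi)^\natural,K^-_\psi\rangle&=0
 &&\text{if $\supp\psi\ne\supp\chi$}.
\end{aligned}
\end{equation}
The rational functions $K^\pm_{\psi,\chi}$ are the \emph{Kostka functions}.
At $t=0$ we have $K^\pm_\chi=\chi$.

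\begin{lem}\label{lem:PK}
If every class of $X$ is stable under complex conjugation, then
$P_{\psi,\chi}=q^{a_\chi}K^+_{\psi,\chi}(q^{-1})$.
\end{lem}
\begin{proof}
By~\eqref{eqn:swap} and uniqueness,
$K^-_{\bar\chi}=\overline{K^+_\chi}$. Hence $(K^+)^tGK^+$ is block
diagonal, where $G=(\langle\chi^\natural,\bar\chi'\rangle)$. The entries of
$G^{-1}$ are $|W|^{-1}\sum_w\chi(w)\chi'(w)/\det_V(1-tw)$. By Molien's
formula, $G^{-1}$ at $t=q^{-1}$ is a scalar multiple of $\Omega$.
\end{proof}

\section{The imprimitive groups}
\label{sect:groups}

From now on $W=G(e,p,n)$, with $p\mid e$, and $V=\C^n$. The irreducible
characters $\chi_\alpha$ of $G(e,1,n)$ are indexed by the multipartitions
$\alpha=(\alpha^j)_{j\in\Z/e}$ of $n$, where the \emph{colour} $j$
corresponds to the character $\zeta\mapsto\zeta^j$ of the group of $e$th
roots of unity. Let $C$ be the group of order $p$ generated by the rotation
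$j\mapsto j+e/p$ of the colours, and let $C_\alpha$ be the stabilizer of
$\alpha$. The restriction of $\chi_\alpha$ to $W$ depends only on the orbit
$C\alpha$. It is a sum of $|C_\alpha|$ distinct irreducible characters,
which are said to \emph{lie under} $\alpha$.

Fix a real number $r\ge1$, the \emph{step}, and a $C$-invariant vector
$\sigma\in\R^{\Z/e}$ of \emph{shifts}. The \emph{symbol} of $\alpha$ has
entries
\[
z_{j,i}(\alpha)=\alpha^j_i-ri+\sigma_j\qquad(j\in\Z/e,\ i\ge1).
\]
The symbols of~\cite{S1,S2} with positive step are truncations of these,
with $r$ and $\sigma$ integral; the defect is absorbed in $\sigma$.

The box in row $i$ and column $l$ of $\alpha^j$ has \emph{content}
$l-ri+\sigma_j$. Let $\ct(\alpha)$ be the sum of the contents. Write
$\alpha\preceq\beta$ if, for every real $\xi$, the number of boxes of
content at most $\xi$ is no greater in $\beta$ than in $\alpha$. Call
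$\alpha$ and $\beta$ \emph{similar}, written $\alpha\sim\beta$, if they
have the same multiset of contents. Write $\alpha\prec\beta$ if
$\alpha\preceq\beta$ and $\alpha\not\sim\beta$; this implies
$\ct(\alpha)<\ct(\beta)$. Rotation by $C$ preserves contents, so these
relations pass to $\Irr(W)$.

For any function $\varphi$, the sum
$\sum_{j,i}\bigl(\varphi(z_{j,i}(\alpha))-\varphi(z_{j,i}(\varnothing))\bigr)$
equals the sum of $\varphi(\xi)-\varphi(\xi-1)$ over the contents $\xi$ of
$\alpha$. Thus $\alpha\sim\beta$ exactly when the two symbols have the same
multiset of entries, which is the usual definition. Taking $\varphi$ convex
shows that $z(\beta)$ majorizes $z(\alpha)$ when $\alpha\preceq\beta$. For
a finite family $z$ of real numbers put
\begin{equation}\label{eqn:A}
A(z)=\sum_{\{x,x'\}}\min(z_x,z_{x'})
=\min_{\mathrm{rk}}\sum_x\mathrm{rk}(x)z_x,
\end{equation}
where $\mathrm{rk}$ runs over the numberings of the indices by
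$0,1,2,\ldots$. The $a$-function of symbols is
$a(\alpha)=A(z(\alpha))-A(z(\varnothing))$, computed on the rows for which
$z_{j,i}(\varnothing)$ exceeds a sufficiently low bound. By majorization,
$\alpha\prec\beta$ implies $a(\alpha)>a(\beta)$. So Shoji's total orders,
along which $a$ decreases, all refine $\prec$.

\begin{thm}\label{thm:pos}
Let $W=G(e,p,n)$, and let $r$ and $\sigma$ be as above. Let $X$ be the set
of similarity classes in $\Irr(W)$, with any total order refining $\prec$.
Then
\[
K^\pm_{\psi,\chi}(t)\in\N[t]\qquad\text{for all $\psi,\chi\in\Irr(W)$.}
\]
These polynomials do not depend on the total order, and they vanish unless
$\psi=\chi$ or $\chi\prec\psi$.
\end{thm}

The proof gives a formula without signs; see~\eqref{eqn:Kalpha}
and~\eqref{eqn:module}.

The imprimitive spetsial groups correspond to the following data, with
$e\ge2$:
\begin{equation}\label{eqn:spets}
\begin{aligned}
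W&=G(e,1,n), & r&=1, & \sigma&=(1,0,\ldots,0);\\
W&=G(e,e,n),\ n\ge2, & r&=1, & \sigma&=(0,0,\ldots,0).
\end{aligned}
\end{equation}
In the second case, call $\alpha$ \emph{degenerate} if all its components
are equal. We use two published facts about the spetsial Hecke algebra,
both recalled in~\cite[\S\S3--4]{AA2}. First, the generic degree of a
character under $\alpha$ has valuation $a(\alpha)$ (Malle~\cite{Ma}), so
the character is special exactly when $b_\chi=a(\alpha)$. Second, the
families are the similarity classes, except that each of the $e$ characters
under a degenerate $\alpha$ is a family by itself (Brou\'e--Kim~\cite{BK};
see also~\cite{Ch}).

Let $\col(\alpha)=\sum_{j,i}(i-1)\alpha^j_i$, the number of pairs of boxes
that share a column. Let $\rho\colon\Z/e\to\{0,\ldots,e-1\}$ be a
bijection, with $\rho(0)=0$ in the first case of~\eqref{eqn:spets}. The
numbering $\mathrm{rk}(j,i)=e(i-1)+\rho(j)$ lists $z(\varnothing)$ in
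weakly decreasing order, so
\begin{equation}\label{eqn:abound}
a(\alpha)\le e\col(\alpha)+\sum_j\rho(j)|\alpha^j|.
\end{equation}
For $\rho(j)=j$, call the right-hand side $b(\alpha)$. The lowest term of
$R(\chi_\alpha)$ is $q^{b(\alpha)}$, and for $\chi$ under $\alpha$ the
lowest term of $R(\chi)$ is that of $\sum_{\beta\in C\alpha}q^{b(\beta)}$
(see~\cite{St,Ma}).

We have $a(\alpha)=b(\alpha)$ exactly when $z(\alpha)$ decreases weakly
along this numbering. No value occurs more than $e$ times in a symbol, so
each similarity class contains exactly one such $\alpha$. For $G(e,e,n)$,
this $\alpha$ satisfies $\alpha^0_i\ge\cdots\ge\alpha^{e-1}_i$, so it has
trivial stabilizer unless it is degenerate. Therefore $b_\chi\ge a_\chi$,
with equality for exactly one character in each family, and for that
character the lowest term of $R(\chi)$ is $q^{a_\chi}$.

\begin{thm}\label{thm:main}
Let $W$ be $G(e,1,n)$ or $G(e,e,n)$, as in~\eqref{eqn:spets}. Let $X$ be
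the set of families, with any total order for which $a$ is order reversing.
Then $(X,<,a)$ is a Springer correspondence, and its Springer
representations are exactly the special characters. The matrices $P$ and
$\Lambda$ do not depend on the order.
\end{thm}

In~\cite{AA}, the row of $P$ indexed by the trivial character $\mathbf1$ is
interpreted as the local intersection cohomology of a unipotent variety.
In that language, the next result says that the variety is rationally
smooth.

\begin{thm}\label{thm:smooth}
In the situation of Theorem~\ref{thm:main}, $P_{\mathbf1,\chi}=1$ if $\chi$
is special, and $P_{\mathbf1,\chi}=0$ otherwise.
\end{thm}
\begin{proof}
If $d_1,\ldots,d_n$ are the degrees of $W$, Molien's formula gives
\[
K^+_{\mathbf1,\chi}\prod_i(1-t^{d_i})
=\sum_\psi\langle(K^+_\chi)^\natural,\psi\rangle\,R(\psi)(t).
\]
By~\eqref{eqn:Kdefn}, only characters with $\supp\psi\le\supp\chi$
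contribute, and these satisfy $b_\psi\ge a_\psi\ge a_\chi$. Their
coefficients are congruent to $\delta_{\psi,\chi}$ modulo $t$. So
$K^+_{\mathbf1,\chi}\equiv R(\chi)(t)$ modulo $t^{a_\chi+1}$. We will see
in Section~\ref{sect:families} that Lemma~\ref{lem:PK} applies. Condition
(4) then gives $\deg K^+_{\mathbf1,\chi}\le a_\chi$, and the result
follows.
\end{proof}

\section{Compatibility with known cases}
\label{sect:compat}

\subsection{Dihedral groups}
For $e\ge3$, the group $G(e,e,2)$ has three families. In the notation
of~\cite{AA} they are $\{\chi_0\}$, $\{\epsilon\}$, and the set of all
other characters. Theorem~\ref{thm:main} for $n=2$ is thus the case
$\cS=\{\chi_0,\chi_1,\epsilon\}$ of the main theorem of~\cite{AA}.
Proposition~\ref{prop:vertex} below gives
\[
K^+_{\chi_1}=\chi_1+t\chi_0,\qquad
K^+_\epsilon=\sum_\chi R(\chi\otimes\epsilon)(t)\,\chi,
\]
and $K^+_\chi=\chi$ for all other $\chi$. This agrees with the matrix $P$
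found there.

\subsection{Weyl groups and limit symbols}
For $e=1$ the Kostka functions are the Kostka--Foulkes polynomials. For
$e=2$ and $r=2$, suitable shifts give the symbols that describe the
Springer correspondences of the classical groups in odd characteristic.
Limit symbols arise for $p=1$ when $\sigma$ is monotone, and both the gaps
between the shifts and $r-(\max\sigma-\min\sigma)$ are large compared with
$n$.

\subsection{Larger steps}
Theorem~\ref{thm:main} does not extend to symbols of step $r\ge2$. Take
$W=G(3,3,5)$, $\sigma=0$, and
\[
\alpha=((2,1),\varnothing,(1,1)),\qquad \beta=((2,2),\varnothing,(1)).
\]
Then $a(\alpha)=8$ and $a(\beta)=7$, and these are the minima of $b$ on the
two classes. We claim that $K_{\beta,\alpha}=t^2$ in the notation of
Section~\ref{sect:proof}. By Lemma~\ref{lem:PK}, the corresponding entry of
$P$ then contains $q^6$, so condition (5) fails.

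To check the claim, use Proposition~\ref{prop:paths}(d) to delete the empty
columns. Up to a constant, what remains of $y(\alpha)$ is $(g,g,0)$ with
$g=1+1/r$. A path can fold only at time $1/g$, and the rules of
Section~\ref{subsect:coeff} give
$\cD(1,1,0)=\{(0,1,0),(1,1,0)\}$. The second element contributes
$t^2x^{\mu(\beta)}$. Any other Schur polynomial containing
$x^{\mu(\beta)}$ has an exponent at least $3$ in the first variable of a
block, which Proposition~\ref{prop:paths}(a) excludes.

\section{Proof of Theorem~\ref{thm:pos}}
\label{sect:proof}

\subsection{Proof outline}
We construct elements with coefficients in $\N[t]$ and then
verify~\eqref{eqn:Kdefn}. In
Sections~\ref{subsect:real}--\ref{subsect:paths} we attach a series $f_y$
to each $y\in\R^N$ by an orthogonality condition, and show that it is a
finite sum over paths. In Section~\ref{subsect:schur} we choose $y$
according to a multipartition, and obtain a Schur positive symmetric
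function. Section~\ref{subsect:orth} transfers the orthogonality to
$G(e,1,n)$. Section~\ref{subsect:clifford} passes to $G(e,p,n)$ by letting
$C$ act on paths.

\subsection{Orthogonal polynomials with real exponents}
\label{subsect:real}
Index the coordinates of $\R^N$ by \emph{positions} $k\in\Z/N$. Let
$\eps_k$ be the standard basis and $\|\cdot\|$ the Euclidean norm. For
$d\in\Z^N$ put $(\partial d)_k=d_{k-1}-d_k$ and $|d|=\sum d_k$. The lattice
$Q=\partial\Z^N$ consists of the integer vectors of sum zero.

We work with finite linear combinations of monomials $x^y$, $y\in\R^N$, over
the ring obtained from $\Z[[v]]$ by adjoining all real powers of $v$. Put
\[
u_k=v\,x_{k+1}/x_k,\qquad
\Delta=\prod_{k\in\Z/N}\prod_{l\ge1}(1-u_ku_{k+1}\cdots u_{k+l-1}).
\]
The monomial $u^d=v^{|d|}x^{\partial d}$ determines $d$, so the $u_k$ are
independent variables. Let $(f,g)$ be the coefficient of $x^0$ in
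$fg\Delta$.

Let $\Sigma\subset y+Q$ be a finite set not containing $y$. Since
$\Delta\equiv1$ modulo $v$, there is a unique element of
$x^y+\operatorname{span}\{x^{y'}\mid y'\in\Sigma\}$ orthogonal to $x^{-y'}$
for all $y'\in\Sigma$. It equals $x^yf$ with $f\in\Z[[u]]$. Indeed, $f$ is
found by iterating $f=1-\pr_\Sigma(f(\Delta-1))$, where $\pr_\Sigma$
retains the $u^d$ with $y+\partial d\in\Sigma$. We use two choices:
\begin{align*}
E_y&=x^yf_y &&\text{for }
\Sigma=\{y'\in y+Q\mid \|y'\|<\|y\|\},\\
E^+_y&=x^yf^+_y &&\text{for }
\Sigma=\{y'\in y+Q\mid \|y'\|\le\|y\|,\ y'\ne y\}.
\end{align*}
The series $f$ depends only on $\Sigma-y$. Hence $f_{\tau y}$ is a step
function of $\tau\ge0$, equal to $1$ for small $\tau$, and for small
$\delta>0$ we have
\begin{equation}\label{eqn:scale}
f_y=f_{(1-\delta)y}=f^+_{(1-\delta)y},\qquad f_y^+=f_{(1+\delta)y}.
\end{equation}

For $d\in\Z^N$ with $\|y+\partial d\|=\|y\|$, let $c(y,d)$ be the
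coefficient of $u^d$ in $f_y^+$. Then
\begin{equation}\label{eqn:wall}
f_y^+=\sum_d c(y,d)\,u^d f_{y+\partial d}.
\end{equation}
To see this, multiply the difference of the two sides by $x^y$. The result
is supported in the open ball of radius $\|y\|$, and is orthogonal to
$x^{-y'}$ for all $y'\in y+Q$ in that ball. So it is zero.

For $N=1$ we have $f_y=f_y^+=1$. For $N\ge2$, let $w_k$ exchange the
coordinates $k$ and $k+1$. It acts on monomials by the ring automorphism
\[
w_k(x^z)=v^{z_k-z_{k+1}}x^{w_kz}=u_k^{z_k-z_{k+1}}x^z .
\]
Thus $w_k(u^d)=u^{w_k\cdot d}$, where $w_k\cdot d$ is obtained from $d$ by
replacing $d_k$ with $d_{k-1}+d_{k+1}-d_k$. Define a linear operator by
\[
D_kx^z=w_k(x^z)\,\frac{1-u_k^{\lfloor g\rfloor+1}}{1-u_k},
\qquad g=z_{k+1}-z_k .
\]
The exponents in $D_kx^z$ lie in $w_kz+Q$ and on the segment $[z,w_kz]$.
The part of $D_kx^z$ with exponents of norm $\|z\|$ is
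\begin{equation}\label{eqn:sphere}
\begin{cases}
0&\text{if $g<0$},\\
w_k(x^z)+x^z&\text{if $g$ is a positive integer},\\
w_k(x^z)&\text{otherwise}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:demazure}
If $m=y_k-y_{k+1}>0$, then
\[
D_kE^+_{w_ky}=v^{-m}E_y^+
\qquad\text{and}\qquad
w_k(f_y^+)=u_k^{-\lfloor m\rfloor}f_y^+ .
\]
\end{lem}
\begin{proof}
Put $\vartheta=\lfloor m\rfloor+1-m$. On elements supported in $w_ky+Q$ or
in $-y+Q$, we have $D_k=(1-u_k)^{-1}(w_k-u_k^\vartheta)$. The automorphism
$w_k$ preserves constant terms and permutes the factors of
$\Delta/(1-u_k)$. Hence $(D_kf,g)=(f,D_kg)$ for $f$ and $g$ supported in
these two cosets, respectively.

The element $D_kE^+_{w_ky}$ is supported in $y+Q$ and in the closed ball of
radius $\|y\|$. By~\eqref{eqn:sphere}, its coefficient of $x^y$ is
$v^{-m}$. Let $y'\ne y$ be a point of $y+Q$ in this ball. Then
$D_kx^{-y'}$ is supported in the ball, and by~\eqref{eqn:sphere} it does
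not involve $x^{-w_ky}$. So it is orthogonal to $E^+_{w_ky}$, and the first
formula follows by uniqueness.

For $f$ supported in $w_ky+Q$ we have
$w_k(D_kf)=u_k^{1-\vartheta}D_kf$. Since $w_k(x^y)=u_k^mx^y$, this gives
the second formula.
\end{proof}

\subsection{The coefficients $c(y,d)$}
\label{subsect:coeff}
Write $y'=y+\partial d$, and suppose $m=y_k-y_{k+1}>0$. Comparing
coefficients in Lemma~\ref{lem:demazure} by means of~\eqref{eqn:sphere}
gives two rules.
\begin{enumerate}
\item[(i)] If $y'_k\ge y'_{k+1}$, then $c(y,d)=c(w_ky,w_k\cdot d)$.
\item[(ii)] If $y'_k<y'_{k+1}$, then $c(y,d)=c(w_ky,d-m\eps_k)$ if
$m\in\Z$, and $c(y,d)=0$ otherwise.
\end{enumerate}
A move of type (i) replaces $(y,y')$ by $(w_ky,w_ky')$. A move of type (ii)
replaces it by $(w_ky,y')$. Call a pair of positions $(k,l)$
\emph{discordant} if $y_k>y_l$ and $y'_k<y'_l$.

\begin{lem}\label{lem:coeff}
\begin{enumerate}
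\item[(a)] If there is no discordant pair, then $c(y,d)=\delta_{d,0}$.
\item[(b)] Always $c(y,d)\in\{0,1\}$. The set
$\cD(y)=\{d\ne0\mid c(y,d)=1\}$ is a finite subset of $\N^N$, and
$y+\partial d\in\fS_Ny\smallsetminus\{y\}$ for $d\in\cD(y)$.
\item[(c)] Suppose that $y$ and $d$ have period $N'$, a divisor of $N$. Let
$\bar y,\bar d$ be the induced vectors on $\Z/N'$. Then
$c(y,d)=c(\bar y,\bar d)$.
\item[(d)] Let $S$ be a proper subset of the positions such that
$y_k\le y_l$ for $k\in S$ and $l\notin S$. Suppose that $y'\in\fS_Ny$
agrees with $y$ on $S$. Let $\bar y,\bar d$ be obtained by deleting the
coordinates in $S$. Then $c(y,d)=c(\bar y,\bar d)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Put $z=\partial d$. Choose a threshold that divides the entries of $y$
into $h$ high and $N-h$ low entries. Move each low entry backwards past the
run of high entries immediately preceding it, and repeat this $N-h$ times
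in all. Each high entry is then exchanged once with each low entry, and all
the moves are of type (i). The net effect on $y$ and $z$ is a rotation by
$N-h$ places.

A move at $k$ adds the current value of $z_k-z_{k+1}$ to $|d|$. The total
change in $|d|$ is therefore $N\zeta$, where $\zeta$ is the sum of $z$ over
the high positions. Since $c$ is invariant under rotation, we get
$c(y,d)=c(y,d+\zeta(1,\ldots,1))$ for every $d$ with $\partial d=z$. But
$c(y,\cdot)$ vanishes outside $\N^N$. So $c(y,d)\ne0$ forces $\zeta=0$ for
every threshold, and hence $y\cdot z=0$. As $\|y+z\|=\|y\|$, it follows
that $z=0$. The coefficient of $x^y$ in $E_y^+$ is $1$, which proves (a).

(b) Suppose that $(k,l)$ is discordant. Start sorting the entries of $y$ on
the arc $k,k+1,\ldots,l$ into increasing order by adjacent exchanges. The
entries $y_k$ and $y_l$ must be exchanged at some point, so after finitely
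many moves of type (i) we meet a move of type (ii). Type (i) preserves
$y\cdot y'$, and type (ii) strictly increases it. This scalar product takes
finitely many values on $\fS_Ny\times\fS_Ny'$. So after finitely many moves
we either find $c(y,d)=0$ or reach the situation of (a).

Thus $c(y,d)\in\{0,1\}$, and $c(y,d)=1$ implies $y'\in\fS_Ny$. If $y'=y$,
then (a) applies at once. The choice of moves depends only on $(y,y')$, and
each move is injective on the vectors $d$. So each $y'$ comes from at most
one $d\in\cD(y)$.

(c) A move for $(\bar y,\bar d)$ at $k$ lifts to the $N/N'$ commuting moves
of the same type at $k,k+N',\ldots$. Also, $(y,y')$ has a discordant pair
if and only if $(\bar y,\bar y')$ has one. Hence the reduction in (b) gives
the same value for both.

(d) We have $d_k=d_{k-1}$ for $k\in S$, so $\bar d$ determines $d$. Also
$y'_k\le y'_l$ for $k\in S$ and $l\notin S$, so no discordant pair meets
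$S$. Consider a move for $(\bar y,\bar d)$ exchanging entries $y_k>y_l$.
The entries of $y$ between them belong to $S$, and are smaller than $y_k$.
We move $y_k$ past them by moves of type (i), letting $S$ travel with its
entries. This does not change the cyclic sequences $\bar y,\bar d$. The
required move can now be made on $(y,d)$, and it induces the given move on
$(\bar y,\bar d)$. We conclude as in (c).
\end{proof}

\subsection{Paths}
\label{subsect:paths}
A \emph{path} for $y$ is a sequence
$\pi=(\tau_1,d^1;\ldots;\tau_h,d^h)$ of $h\ge0$ \emph{folds} such that
$1=\tau_0>\tau_1>\cdots>\tau_h>\tau_{h+1}=0$ and
\[
d^i\in\cD(\tau_iy^{i-1}),\qquad\text{where}\quad
y^0=y,\quad y^i=y^{i-1}+\tau_i^{-1}\partial d^i .
\]
Put $d(\pi)=\sum d^i$. All $y^i$ lie in $\fS_Ny$, consecutive ones are
distinct, and
\begin{equation}\label{eqn:convex}
y+\partial d(\pi)=\sum_{i=0}^h(\tau_i-\tau_{i+1})y^i .
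\end{equation}
There are finitely many $\tau\in(0,1]$ for which the sphere of radius
$\|\tau y\|$ contains a second point of $\tau y+Q$, and they are the same
for all points of $\fS_Ny$. Using~\eqref{eqn:scale} and~\eqref{eqn:wall} at
each of these times, we obtain the finite sum
\begin{equation}\label{eqn:paths}
f_y=\sum_\pi u^{d(\pi)} .
\end{equation}
The same formula gives $f_y^+$ if we also allow $\tau_1=1$.

\begin{prop}\label{prop:paths}
Let $y\in\R^N$.
\begin{enumerate}
\item[(a)] If $u^d\ne1$ occurs in $f_y$, then
$y+\partial d\in\conv(\fS_Ny)$ and $\|y+\partial d\|<\|y\|$.
\item[(b)] If $y'\in y+Q$, $\|y'\|\le\|y\|$ and $y'\notin\fS_Ny$, then
$(E_y,x^{-y'})=0$.
\item[(c)] For $\xi\in\R$, let $\lfloor y-\xi\rfloor$ have entries
$\lfloor y_k-\xi\rfloor$. If $u^d$ occurs in $f_y$, then
$\lfloor y-\xi\rfloor+\partial d\in\conv(\fS_N\lfloor y-\xi\rfloor)$.
\item[(d)] Let $S$ be as in Lemma~\ref{lem:coeff}(d), and suppose that
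$\partial d$ vanishes on $S$. Then the coefficient of $u^d$ in $f_y$ equals
that of $u^{\bar d}$ in $f_{\bar y}$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from~\eqref{eqn:convex}.

(b) Let $O=\fS_Ny\cap(y+Q)$. By~\eqref{eqn:wall} and
Lemma~\ref{lem:coeff}(b), the $E^+_z$ with $z\in O$ are obtained from the
$E_z$ with $z\in O$ by a matrix congruent to the identity modulo $v$. So
$E_y$ is a combination of these $E_z^+$, and each of them is orthogonal to
$x^{-y'}$.

(c) Let $z\in\R^N$ satisfy $z_k=z_l$ whenever $y_k-y_l\in\Z$. We claim that
$f_{y+\delta z}=f_y$ for small $|\delta|$. By (a), $x^{y+\delta z}f_y$ has
the required support. To check orthogonality, let $\eta\in Q$ satisfy
$\|y+\delta z+\eta\|<\|y+\delta z\|$. Only finitely many $\eta$ are in
question, so $\|y+\eta\|\le\|y\|$ if $|\delta|$ is small. If
$y+\eta\in\fS_Ny$, then $\eta$ has sum zero on each set of positions where
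$y$ has a given value modulo $\Z$. This gives $z\cdot\eta=0$, contradicting
the strict inequality. So (b) applies, and the claim follows.

Adding a constant to all entries of $y$ does not change $f_y$. Put
\[
y(\lambda)=(1-\lambda)(y-\xi)+\lambda\lfloor y-\xi\rfloor .
\]
For $0\le\lambda<1$, the pairs of entries with integral difference do not
depend on $\lambda$. By the claim, $f_{y(\lambda)}$ is locally constant on
$[0,1)$, hence equal to $f_y$. Apply (a) to $y(\lambda)$ and let $\lambda$
tend to $1$.

(d) Suppose that $\partial d(\pi)$ vanishes on $S$. On $\fS_Ny$, the sum of
the coordinates in $S$ is minimal at $y$. By~\eqref{eqn:convex} it is
minimal at each $y^i$, so $y^i|_S$ is a rearrangement of $y|_S$. Strict
convexity of the norm then gives $y^i|_S=y|_S$. By
Lemma~\ref{lem:coeff}(d), these paths correspond bijectively to the paths
for $\bar y$.
\end{proof}

\subsection{Schur positivity}
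\label{subsect:schur}
Choose a real number $T$ with $T-\sigma_j>n+1$ for all $j$. Take as
positions the pairs $(j,l)$ with $j\in\Z/e$ and $1\le l\le T-\sigma_j$. The
positions of colour $j$ form a \emph{block}, ordered by increasing $l$.
Around the cycle, block $j$ is followed by block $j-1$. A position is
\emph{inner} if it is not the last of its block. From now on we specialize
\[
u_k=x_{k+1}/x_k\quad\text{if $k$ is inner},\qquad
u_k=t\,x_{k+1}/x_k\quad\text{otherwise}.
\]
For inner $k$, the automorphism $w_k$ becomes the exchange of $x_k$ and
$x_{k+1}$. Define $\deg\pi\in\N$ by
$u^{d(\pi)}=t^{\deg\pi}x^{\partial d(\pi)}$.

Let $\Sym_e$ be the ring of symmetric functions in alphabets $X_j$,
$j\in\Z/e$. It has the orthonormal basis
$s_\alpha=\prod_js_{\alpha^j}[X_j]$. We write $s_\alpha(x)$ when $X_j$ is
specialized to the variables of block $j$, and $\alpha'$ for the
componentwise transpose of $\alpha$.

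Let $\mu(\alpha)_{(j,l)}$ be the length of column $l$ of $\alpha^j$, and
put
\[
\theta_{(j,l)}=-(l+\sigma_j)/r,\qquad y(\alpha)=\mu(\alpha)+\theta .
\]
The box in row $i$ of the column at position $k$ has content
$-r(i+\theta_k)$. Consequently
\begin{gather}
\|y(\alpha)\|^2=\|\theta\|^2-n-\tfrac2r\ct(\alpha),\label{eqn:norm}\\
\sum_k\bigl(\lfloor y(\alpha)_k-\xi\rfloor_+
-\lfloor\theta_k-\xi\rfloor_+\bigr)
=\#\{\text{boxes of content}\le-r(\xi+1)\},\label{eqn:count}
\end{gather}
where $m_+=\max(m,0)$.

Fix $\alpha$, and write $\mu=\mu(\alpha)$ and $y=y(\alpha)$. To a path
$\pi$ for $y$ attach the continuous function $\nu\colon[0,1]\to\R^N$ given
by
\[
\nu(\tau)=\mu+\partial(d^1+\cdots+d^i)-\tau y^i
\qquad(\tau_{i+1}\le\tau\le\tau_i).
\]
It has $\nu(1)=-\theta$ and $\nu(0)=\mu+\partial d(\pi)$. Call $\pi$
\emph{good} if
\[
\nu_k(\tau)-\nu_{k+1}(\tau)<1
\qquad\text{for all inner $k$ and all $\tau\in[0,1]$.}
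\]

\begin{prop}\label{prop:schur}
If $\pi$ is good, then reversing each block of $\nu(0)$ gives $\mu(\beta)$
for a multipartition $\beta=\wt\pi$ of $n$. Moreover,
\[
x^\mu f_y=\sum_{\pi\ \mathrm{good}}t^{\deg\pi}s_{(\wt\pi)'}(x).
\]
\end{prop}
\begin{proof}
For inner $k$ we have $y_k-y_{k+1}=\mu_k-\mu_{k+1}+1/r$, with $0<1/r\le1$.
By~\eqref{eqn:scale} and Lemma~\ref{lem:demazure},
$w_k(f_y)=u_k^{-(\mu_k-\mu_{k+1})}f_y$. So $x^\mu f_y$ is symmetric in each
block.

Let $x^\eta$ occur in $x^\mu f_y$, and let $k$ be last in its block. By
Proposition~\ref{prop:paths}(a),
\[
\eta_k+\theta_k\ge\min y\ge-T/r>\theta_k-1 .
\]
Hence $\eta_k\ge0$, and by symmetry $\eta\in\N^N$. If $\pi$ is good, the
integer vector $\nu(0)$ is weakly increasing in each block. This proves the
first assertion.

Let $J$ be the linear map that reverses the variables in each block and
then applies Weyl's character formula in each block. It fixes
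block-symmetric polynomials, and it sends $x^{\nu(0)}$ to
$s_{(\wt\pi)'}(x)$ if $\pi$ is good. It kills $x_kf$ whenever $k$ is inner
and $f$ is symmetric in $x_k,x_{k+1}$. By~\eqref{eqn:paths}, it remains to
show that $J$ kills the total contribution of the paths that are not good.

For such a path, let $\tau^*$ be the largest time at which
$\nu_k-\nu_{k+1}=1$ for some inner $k$. At time $1$ these differences equal
$-1/r$, so $\tau^*<1$. Group the paths according to $\tau^*$ and the folds
at times greater than $\tau^*$. Suppose there are $i$ such folds, and put
\[
\eta=\mu+\partial(d^1+\cdots+d^i),\qquad z=\tau^*y^i .
\]
These data determine $\nu$ on $[\tau^*,1]$, so the folds at times at most
$\tau^*$ are unrestricted. The group therefore contributes a power of $t$
times $x^\eta f_z^+$.

Choose $k$ as in the definition of $\tau^*$. Then
$z_k-z_{k+1}=\eta_k-\eta_{k+1}-1$ is an integer. If $\tau^*>0$ it is
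positive, because $\nu_k-\nu_{k+1}$ increases as $\tau$ decreases to
$\tau^*$. By Lemma~\ref{lem:demazure}, $x_k^{-1}x^\eta f_z^+$ is then
symmetric in $x_k,x_{k+1}$. The same holds if $\tau^*=0$, since then $z=0$
and $f_z^+=1$. So $J$ kills the contribution of each group.
\end{proof}

Define
\begin{equation}\label{eqn:Kalpha}
K_\alpha=\sum_\beta K_{\beta,\alpha}(t)\,s_\beta
=\sum_{\pi\ \mathrm{good}}t^{\deg\pi}s_{\wt\pi}\in\Sym_e[t].
\end{equation}
Increasing $T$ adds positions where $\mu$ vanishes and $y$ is smaller than
at all the old positions. So by Proposition~\ref{prop:paths}(d), $K_\alpha$
does not depend on $T$. We claim that
\begin{equation}\label{eqn:tri}
K_\alpha\in s_\alpha+\sum_{\beta\succ\alpha}\N[t]\,s_\beta .
\end{equation}
Indeed, if $K_{\beta,\alpha}\ne0$, then $x^{\mu(\beta)}$ occurs in
$x^\mu f_y$. Apply the convex symmetric function $\sum_k(z_k)_+$ to
Proposition~\ref{prop:paths}(c). By~\eqref{eqn:count}, we get
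$\alpha\preceq\beta$. If $\beta\ne\alpha$, then $\|y(\beta)\|<\|y\|$, so
$\alpha\prec\beta$ by~\eqref{eqn:norm}. For such $\beta$, the monomial
$x^\mu$ does not occur in $s_{\beta'}(x)$: since $\theta$ decreases in each
block, every exponent $\eta$ of that polynomial has
$\|\eta+\theta\|\le\|y(\beta)\|$. The coefficient of $x^\mu$ in $x^\mu f_y$
is $1$, so $K_{\alpha,\alpha}=1$.

\subsection{Orthogonality}
\label{subsect:orth}
Let $f\mapsto f^\natural$ be the ring endomorphism of $\Sym_e[t]$ given by
the plethystic substitution $X_j\mapsto X_j-tX_{j-1}$. On power sums it is
$p_m[X_j]\mapsto p_m[X_j]-t^mp_m[X_{j-1}]$. It commutes with the involution
$s_\alpha\mapsto s_{\alpha'}$.

\begin{lem}\label{lem:stable}
There is a series $Z\in1+t\Z[[t]]$ with the following property. Let
$f\in\Sym_e$ and $\beta$ have degree $n$, and suppose that all blocks have
at least $n+M$ elements. Then the coefficient of $x^{\mu(\beta)}$ in
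$f(x)\Delta$ is congruent to $Z\langle f^\natural,s_{\beta'}\rangle$ modulo
$t^M$.
\end{lem}
\begin{proof}
Write $\Delta=\Delta_0\Delta_1$, where $\Delta_0$ is the product of the
factors not involving $t$. This is the Weyl denominator of the blocks, so
the coefficient in question is the multiplicity of $s_{\beta'}(x)$ in
$f(x)\Delta_1$. The series $\Delta_1$ is the product of $1-t^mx_l/x_k$ over
all $m\ge1$, all $j$, all $k$ in block $j$, and all $l$ in block $j-m$. Let
$L$ be the substitution $X_j\mapsto-\sum_{m\ge1}t^mX_{j-m}$. Cauchy's
identity gives
\[
\Delta_1=\sum_\lambda s_\lambda[LX](x)\,s_\lambda(x^{-1}),
\]
summed over all multipartitions. The term indexed by $\lambda$ is divisible
by $t^{|\lambda|}$. For $|\lambda|<M$, the blocks are large enough to
compute its contribution in $\Sym_e$. So modulo $t^M$ the multiplicity is
$\langle\Phi(f),s_{\beta'}\rangle$, where
\[
\Phi(f)=\sum_\lambda s_\lambda^\perp\bigl(f\,s_\lambda[LX]\bigr)
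\]
and $g^\perp$ is adjoint to multiplication by $g$.

For a power sum $g=p_m[X_j]$ we have
\[
[s_\lambda^\perp,g]=(g^\perp s_\lambda)^\perp,\qquad
\sum_\lambda g^\perp s_\lambda\otimes s_\lambda
=\sum_\lambda s_\lambda\otimes gs_\lambda .
\]
Hence $\Phi(gf)=g\Phi(f)+\Phi(g[LX]f)$, that is,
$\Phi(g[X-LX]f)=g\Phi(f)$. The substitution $X\mapsto X-LX$ is inverse to
$\natural$. Thus $\Phi(f)=f^\natural\Phi(1)$. Finally $Z=\Phi(1)$ has
degree zero in $X$ and constant term $1$.
\end{proof}

Suppose that $\ct(\beta)\ge\ct(\alpha)$ and $\beta\not\sim\alpha$. Then
$\|y(\beta)\|\le\|y\|$ by~\eqref{eqn:norm}, and $y(\beta)\notin\fS_Ny$
by~\eqref{eqn:count}. By Proposition~\ref{prop:paths}(b), no $u^d$ with
$\mu+\partial d=\mu(\beta)$ occurs in $f_y\Delta$. Applying
Lemma~\ref{lem:stable} and letting $T$ grow, we conclude that
\begin{equation}\label{eqn:orth}
\langle K_\alpha^\natural,s_\beta\rangle=0
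\qquad\text{unless $\beta\sim\alpha$ or $\ct(\beta)<\ct(\alpha)$.}
\end{equation}

\subsection{The groups $G(e,p,n)$}
\label{subsect:clifford}
Let $U=\bigoplus_{j\in\Z/e}U_j$, where each $U_j$ is a copy of $\C^n$, and
let $G=\prod_j\GL(U_j)$. The group $G(e,1,n)$ acts on $U^{\otimes n}$.
Permutations permute the factors, and a root of unity $\zeta$ acts on $U_j$
in the corresponding factor by $\zeta^j$. By Schur--Weyl duality,
\[
U^{\otimes n}=\bigoplus_\alpha\chi_\alpha\otimes S_\alpha,
\qquad S_\alpha=\bigotimes_jS_{\alpha^j}(U_j),
\]
and the commutant of $G$ is the group algebra of $G(e,1,n)$.

The group $C$ permutes the $U_j$. Its fixed subalgebra in this commutant is
$\C[W]$. So $\Irr(W)$ is in bijection with the irreducible constituents of
$U^{\otimes n}$ under $G\rtimes C$. Now $C_\alpha$ acts on $S_\alpha$ by
permuting the tensor factors. The irreducible representations of
$G\rtimes C$ over $S_\alpha$ are those induced from
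$S_\alpha\otimes\lambda$, for $\lambda\in\Irr(C_\alpha)$. There are
$|C_\alpha|$ characters under $\alpha$, so all of these representations
occur. Call the corresponding characters $\chi_{\alpha,\lambda}$.

Put $(\alpha^*)^j=\alpha^{-j}$. The antilinear involution of $U$ that
conjugates coordinates and exchanges $U_j$ with $U_{-j}$ commutes with $W$
and inverts $C$. Applying it to highest weight vectors gives
\begin{equation}\label{eqn:conj}
\overline{\chi_{\alpha,\lambda}}=\chi_{\alpha^*,\lambda}.
\end{equation}

Let $\gamma\in C$ have order $\kappa$, and put $e'=e/\kappa$. For $g\in G$,
let $X_j$ be the family of eigenvalues of $(g\gamma)^\kappa$ on $U_j$. It
depends only on $j\in\Z/e'$. For a class function $f$ on $W$ put
\[
\ch^\gamma(f)=\frac1{|W|}\sum_{w\in W}f(w^{-1})\tr(wg\gamma,U^{\otimes n}).
\]
The trace is a product over the cycles of $w$. Consider a cycle of length
$m$ whose nonzero matrix entries have product $\zeta$. Up to a root of
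unity independent of $g$, its factor is the trace on $U$ of
$\zeta\cdot(g\gamma)^m$, with $\zeta$ acting as above. This vanishes unless
$\kappa\mid m$ and $\zeta^{e'}=1$, and in that case it equals
$\kappa\sum_{j\in\Z/e'}\zeta^jp_{m/\kappa}[X_j]$. The substitution
$X_j\mapsto X_j-t^\kappa X_{j-1}$ multiplies this by $1-t^m\zeta$, which is
the factor of the cycle in $\det_V(1-tw)$. So $\ch^\gamma$ takes values in
$\C\otimes\Sym_{e'}$, and it carries the operation $\natural$ of
Section~\ref{sect:LS} to that of Section~\ref{subsect:orth}, with
$t^\kappa$ in place of $t$.

If $\gamma\in C_\beta$, let $\bar\beta$ be the multipartition with $e'$
colours obtained from one period of $\beta$. The trace of $g\gamma$ on
$S_\beta$ is $s_{\bar\beta}$. Hence
\begin{equation}\label{eqn:chgamma}
\ch^\gamma(\chi_{\beta,\lambda})=
\begin{cases}
\lambda(\gamma)\sum_{\beta_1\in C\beta}s_{\bar\beta_1}
 &\text{if $\gamma\in C_\beta$},\\
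0&\text{otherwise}.
\end{cases}
\end{equation}

Since $\sigma$ is $C$-invariant, $C$ acts on the positions by rotations,
and $C_\alpha$ permutes the good paths for $y(\alpha)$. This action
preserves degrees and is compatible with $\wt$. For
$\chi=\chi_{\alpha,\lambda}$, we now \emph{define} $K_\chi^+$ to be the
graded character of $W$ corresponding to the graded representation
\begin{equation}\label{eqn:module}
\operatorname{Ind}_{G\rtimes C_\alpha}^{G\rtimes C}
\Bigl(\lambda\otimes\bigoplus_{\pi\ \mathrm{good}}t^{\deg\pi}S_{\wt\pi}\Bigr).
\end{equation}
Here $\gamma$ sends the summand of $\pi$ to that of $\gamma\pi$ by
permuting tensor factors. By~\eqref{eqn:tri},
\begin{equation}\label{eqn:triW}
K^+_\chi\in\chi+\sum_{\psi\succ\chi}\N[t]\,\psi .
\end{equation}

By Lemma~\ref{lem:coeff}(c), the good paths fixed by $\gamma\in C_\alpha$
are the periodic extensions of the good paths for $y(\bar\alpha)$, and
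extension multiplies degrees by $\kappa$. Only fixed paths contribute to a
trace. Therefore
\[
\ch^\gamma(K_\chi^+)
=\lambda(\gamma)\sum_{\alpha_1\in C\alpha}K_{\bar\alpha_1}(t^\kappa)
\]
if $\gamma\in C_\alpha$, and $\ch^\gamma(K_\chi^+)=0$ otherwise.
By~\eqref{eqn:chgamma} and Fourier inversion on $C_\beta$,
\begin{equation}\label{eqn:fourier}
\langle(K^+_\chi)^\natural,\chi_{\beta,\lambda'}\rangle
=\frac1{|C_\beta|}\sum_{\gamma\in C_\alpha\cap C_\beta}
\frac{\lambda(\gamma)}{\lambda'(\gamma)}
\sum_{\alpha_1\in C\alpha}
\langle K_{\bar\alpha_1}^\natural,s_{\bar\beta}\rangle\Big|_{t\mapsto t^\kappa},
\end{equation}
where $\kappa$ and the bars depend on $\gamma$. The contents of $\beta$ are
those of $\bar\beta$ repeated $\kappa$ times, and likewise for $\alpha_1$.
So by~\eqref{eqn:orth}, the expression~\eqref{eqn:fourier} vanishes unless
$\beta\sim\alpha$ or $\ct(\beta)<\ct(\alpha)$.

Define $K^-_\psi$ as the conjugate of the element $K^+_{\bar\psi}$
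constructed for the shifts $(\sigma_{-j})$. The contents of $\beta^*$ for
these shifts are the contents of $\beta$ for $\sigma$, so $K^-$ also
satisfies~\eqref{eqn:triW}. Let $\chi$ lie under $\alpha$ and $\psi$ under
$\beta$, and suppose that $\langle(K_\chi^+)^\natural,K_\psi^-\rangle\ne0$.
By~\eqref{eqn:triW} and the vanishing just proved, $\beta\sim\alpha$ or
$\ct(\beta)<\ct(\alpha)$. By~\eqref{eqn:swap}, the same holds with $\alpha$
and $\beta$ exchanged. Hence $\alpha\sim\beta$.

Thus our elements satisfy~\eqref{eqn:Kdefn} for every total order refining
$\prec$. Theorem~\ref{thm:pos} follows from~\eqref{eqn:triW}. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:families}

Throughout this section $r=1$ and $\sigma\in\Z^{\Z/e}$. We must bound the
degrees of the Kostka polynomials, separate the characters under a
degenerate multipartition, and show that $\Lambda$ is polynomial.

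\subsection{Removing the largest entries of a symbol}
Let $\alpha$ be nonempty, and let $z_0$ be the largest entry of its symbol.
Put
\[
n_j=z_0+1-\sigma_j\ge\alpha^j_1,\qquad I=\{j\mid\alpha^j_1=n_j\}.
\]
For each $j\in I$, remove the first row of $\alpha^j$ (which may be empty)
and decrease $\sigma_j$ by $1$. Call the result $(\hat\alpha,\hat\sigma)$.
Its symbol is that of $\alpha$ with the entries $z_0$ deleted, and the
remaining boxes keep their contents. Repeating the operation eventually
gives the empty multipartition. We always form $K_{\hat\alpha}$ with the
shifts $\hat\sigma$.

Write $\mathrm h_m$ and $\mathrm e_m$ for the complete and elementary
symmetric functions, and $\Exp[X]=\sum_m\mathrm h_m[X]$. The Bernstein
operators~\cite[I.5, Example~29]{Mac} in the alphabet $X_j$ are given by
\[
\sum_{m\in\Z}w^mB^j_mf=\Exp[wX_j]\,f[X_j-w^{-1}].
\]
They send $s_\lambda$ to the Jacobi--Trudi determinant $s_{(m,\lambda)}$.
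For $m\ge\lambda_1$ this adds a first row. For $m<\lambda_1$ it is either
zero or, up to sign, a Schur function with first row $\lambda_1-1>m$. We
will also use the relations, in a single alphabet,
\begin{equation}\label{eqn:bernstein}
B_mB_{m'}=-B_{m'-1}B_{m+1},\qquad
\mathrm e_lB_m=B_m\mathrm e_l+B_{m+1}\mathrm e_{l-1}.
\end{equation}

Define
\begin{equation}\label{eqn:H}
\widetilde H=\sum_{g,h}t^{|g|+|h|}
\prod_{j\in I}B^j_{n_j+h_j+g_{j+1}-g_j}
\prod_{j\in I}\mathrm h_{h_j}[X_{j+1}]^\perp .
\end{equation}
Here $h\in\N^I$, and $g\in\N^{\Z/e}$ satisfies $g_j=0$ unless $j$ and $j-1$
both belong to $I$. Let $H$ be the same sum restricted to $\min_jg_j=0$.
Then $H=\widetilde H$ if $I\ne\Z/e$, and $H=(1-t^e)\widetilde H$ if
$I=\Z/e$.

\begin{prop}\label{prop:vertex}
We have $K_\alpha=HK_{\hat\alpha}$.
\end{prop}
\begin{proof}
Let $\cU$ be the span of the $s_\beta$ with $\beta^j_1\le n_j$ for all $j$,
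and let $\pr$ be the orthogonal projection onto $\cU$. An element $f$ with
$f^\natural\in\cU$ is determined by $\pr f$. Indeed, if $\pr f=0$, the
coefficient of the lowest power of $t$ in $f$ lies in $\cU$ and in
$\ker\pr$. So it suffices to show that both sides are mapped into $\cU$ by
$\natural$, and that they have the same projection.

By Theorem~\ref{thm:pos} with $p=1$, the character $\chi_\beta$ is a
combination of the $K^-_\psi$ with $\psi\succeq\chi_\beta$. Hence
$K_\alpha^\natural$ involves only $s_\beta$ with $\beta\preceq\alpha$. All
contents of such a $\beta$ are at most $z_0$, so $K_\alpha^\natural\in\cU$.
In the same way, $K_{\hat\alpha}^\natural$ involves only multipartitions
whose contents for $\hat\sigma$ are at most $z_0-1$. Their first rows are
at most $n_j$ for $j\in I$, and at most $n_j-1$ for $j\notin I$.

Introduce variables $w_j$ for $j\in I$, and read $w_j^{-1}$ as $0$ for
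$j\notin I$. Then $\widetilde Hf$ is the coefficient of $\prod w_j^{n_j}$
in
\[
\prod_{j\in I}\frac{\Exp[w_jX_j]}{1-tw_jw_{j-1}^{-1}}\cdot
f[X_j-w_j^{-1}+tw_{j-1}^{-1}],
\]
where the substitution is made in every alphabet. Applying $\natural$ turns
this series into
\[
\prod_{j\in I}\Exp[w_jX_j]\Exp[-tw_j(X_{j-1}-w_{j-1}^{-1})]\cdot
f^\natural[X_j-w_j^{-1}].
\]
Therefore $(\widetilde Hf)^\natural=H'(f^\natural)$, where
\begin{equation}\label{eqn:Hprime}
H'=\sum_{l\in\N^I}(-t)^{|l|}\prod_{j\in I}B^j_{n_j-l_j}
\prod_{j\in I}\mathrm e_{l_j}[X_{j-1}].
\end{equation}
Multiplication by $\mathrm e_l$ lengthens a first row by at most one. For
$m\le n_j$, the operator $B^j_m$ turns first rows of length at most $n_j+1$
into first rows of length at most $n_j$. Hence
$(HK_{\hat\alpha})^\natural\in\cU$.

Put $B=\prod_{j\in I}B^j_{n_j}$. A term of~\eqref{eqn:H} survives $\pr$
only if $h_j+g_{j+1}-g_j\le0$ for all $j\in I$. Summing over $j$ gives
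$h=0$ and $g_{j+1}=g_j$ for $j\in I$. Together with $\min g=0$, this forces
$g=0$. So $\pr Hf=\pr Bf=B\pr f$.

It remains to prove that $\pr K_\alpha=B\pr K_{\hat\alpha}$. In the
variables of Proposition~\ref{prop:schur}, $\pr$ sets $x_{(j,l)}=0$ for
$l>n_j$. The operator $B$ then multiplies by the product of the
$x_{(j,l)}$ with $j\in I$ and $l\le n_j$. The vectors $y(\alpha)$ and
$y(\hat\alpha)$ agree at the positions with $l\le n_j$, where their entries
are at least $-z_0-1$. At all other positions the column lengths vanish and
the entries are at most $-z_0-1$. Deleting those positions by
Proposition~\ref{prop:paths}(d) gives the required identity.
\end{proof}

\subsection{The degree bound}

\begin{prop}\label{prop:degree}
If $K_{\beta,\alpha}\ne0$, then
$\deg K_{\beta,\alpha}\le a(\alpha)-a(\beta)$.
\end{prop}
\begin{proof}
We use induction along $\alpha\mapsto\hat\alpha$, starting from
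$K_\varnothing=1$. Truncate all symbols at one sufficiently low bound.
Suppose that $s_\beta$ occurs when the term $(g,h)$ of $H$ is applied to a
term $s_{\hat\beta}$ of $K_{\hat\alpha}$. Skewing lowers the entries of
$z(\hat\beta)$ by a total of $|h|$. The Bernstein operators adjoin the
entries $z_0+h_j+g_{j+1}-g_j$ for $j\in I$. Since $r=1$, straightening only
permutes entries.

Number the new entries by $0,\ldots,|I|-1$ so that $j-1$ precedes $j$
whenever $g_j>0$. This is possible because $\min g=0$. Number the lowered
entries after them, in decreasing order. The function $A$ is weakly
increasing in each entry, so~\eqref{eqn:A} gives
\[
A(z(\beta))\le\binom{|I|}2z_0+|I|\sum z(\hat\beta)+A(z(\hat\beta))-|g|-|h| .
\]
For $\alpha$ and $\hat\alpha$, with $g=h=0$, this is an equality. Since
$\sum z(\hat\beta)=\sum z(\hat\alpha)$, we obtain
\[
a(\alpha)-a(\beta)\ge a(\hat\alpha)-a(\hat\beta)+|g|+|h|,
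\]
which completes the induction.
\end{proof}

\subsection{Degenerate multipartitions}

\begin{lem}\label{lem:degenerate}
Let $e\ge1$, let $\sigma$ be constant, and let all components of $\alpha$
equal the partition $(1^{m_1}2^{m_2}\cdots)$. Then
\[
\langle K_\alpha^\natural,s_\alpha\rangle
=\prod_{i\ge1}\prod_{l=1}^{m_i}(1-t^{el}).
\]
\end{lem}
\begin{proof}
We may assume $\alpha$ nonempty. Then $I=\Z/e$, and all $n_j$ equal the
largest part $n_0$. On $\cU$, let $\Gamma$ be the operator that removes the
first rows of $s_\beta$ if they all have length $n_0$, and kills $s_\beta$
otherwise. The operator $H'$ preserves $\cU$, and we claim that
\begin{equation}\label{eqn:osc}
\Gamma H'=1+t^eH'\Gamma\qquad\text{on $\cU$.}
\end{equation}
The term $l=0$ of~\eqref{eqn:Hprime} contributes $1$. If $l_j>0$, then
$B^j_{n_0-l_j}$ produces a first row $n_0$ only from a first row $n_0+1$.
This requires $l_{j+1}>0$, and a first row $n_0$ in colour $j$ of the
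input. So the other contributions to $\Gamma H'f$ have all $l_j>0$, and
depend only on $B\Gamma f$. By~\eqref{eqn:bernstein}, the part of
$B_{n_0-l_j}\mathrm e_{l_{j+1}}B_{n_0}$ that contributes in colour $j$ is
\[
B_{n_0-l_j}B_{n_0+1}\mathrm e_{l_{j+1}-1}
=-B_{n_0}B_{n_0-(l_j-1)}\mathrm e_{l_{j+1}-1}.
\]
Replacing each $l_j$ by $l_j+1$ proves~\eqref{eqn:osc}.

Let $m=m_{n_0}$, and let $f$ be the element $K^\natural$ for the
multipartition obtained by removing all rows of length $n_0$. Then
$\Gamma f=0$. By Proposition~\ref{prop:vertex},
$K_\alpha^\natural=(1-t^e)^m(H')^mf$. Now~\eqref{eqn:osc} gives
$\Gamma K_\alpha^\natural=(1-t^{em})K_{\hat\alpha}^\natural$, and the lemma
follows by induction.
\end{proof}

Let $W=G(e,e,n)$ and $\sigma=0$, and let $\alpha$ be degenerate. Every
entry of its symbol has multiplicity $e$, so $\alpha$ is similar only to
itself. Let $\chi=\chi_{\alpha,\lambda}$ and
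$\psi=\chi_{\alpha,\lambda'}$. By triangularity,
$\langle(K^+_\chi)^\natural,K^-_\psi\rangle
=\langle(K^+_\chi)^\natural,\psi\rangle$, which is given
by~\eqref{eqn:fourier}. Apply Lemma~\ref{lem:degenerate} with $e/\kappa$
colours and parameter $t^\kappa$. It shows that the inner sum
in~\eqref{eqn:fourier} does not depend on $\gamma$. So the pairing vanishes
for $\lambda\ne\lambda'$.

It follows that, in both cases of~\eqref{eqn:spets}, the polynomials of
Theorem~\ref{thm:pos} are also the Kostka functions of the partition into
families. This holds for every order as in Theorem~\ref{thm:main}.

\subsection{The valuation of $\Omega$}

\begin{lem}\label{lem:omega}
In both cases of~\eqref{eqn:spets}, $\omega_{\chi,\chi'}$ is divisible by
$q^{a_\chi+a_{\chi'}}$.
\end{lem}
\begin{proof}
Let $\chi$ and $\chi'$ lie under $\alpha$ and $\beta$. Suppose that
$\chi\otimes\chi'\otimes\overline{\det}_V$ has a constituent in common with
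$S^k(V)$. We must show that $N^*+k\ge a(\alpha)+a(\beta)$. After rotating
$\beta$ by an element of $C$, there is a nonzero $G(e,1,n)$-map
$\chi_\alpha\otimes\chi_\beta\otimes\overline{\det}_V\to S^k(V)$.

The module $\chi_\alpha$ is spanned by polytabloids, indexed by the
labellings of the boxes by $1,\ldots,n$. A polytabloid is alternating under
the column group, and its weight under the diagonal subgroup is given by
the colours of the labels. Choose labellings of $\alpha$ and $\beta$ whose
tensor product has nonzero image $F\in S^k(V)$. Let $c_i$ and $c_i'$ be the
two colours of the label $i$. Let $m_i\in\{0,\ldots,e-1\}$ be the residue
of $c_i+c_i'-1$.

In every monomial of $F$, the $i$th exponent is congruent to $m_i$ modulo
$e$. Moreover, $F$ is alternating in any two labels that share a column in
both labellings. If there are $p_2$ such pairs, then
$k\ge\sum m_i+ep_2$. Let $p_0$ be the number of pairs sharing a column in
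neither labelling, so that
\[
p_2=\col(\alpha)+\col(\beta)-\tbinom n2+p_0 .
\]
We have $N^*=e\binom n2+\iota n$, where $\iota=e-1$ for $G(e,1,n)$ and
$\iota=0$ for $G(e,e,n)$. Thus
\[
N^*+k\ge e\col(\alpha)+e\col(\beta)+\sum_i(m_i+\iota)+ep_0 .
\]
Given a label $o$, put $\delta_i=1$ if $c_i\ne c_o$ and $c_i'\ne c_o'$, and
$\delta_i=0$ otherwise. Then $\sum\delta_i\le p_0$.
By~\eqref{eqn:abound}, it is enough to find $o$, and bijections
$\rho,\rho'$ of the kind allowed there, such that
\begin{equation}\label{eqn:need}
\rho(c_i)+\rho'(c_i')\le m_i+\iota+e\delta_i\qquad\text{for all $i$.}
\end{equation}

For $G(e,e,n)$, choose $o$ with $m_o$ minimal. Let $\rho(c)$ and $\rho'(c)$
be the residues of $c-c_o$ and $c-c'_o$. The left side
of~\eqref{eqn:need} is $m_i-m_o$ or $m_i-m_o+e$. The second value requires
both summands to be nonzero, and then $\delta_i=1$.

For $G(e,1,n)$, the inequality is automatic if $c_i=0$ or $c_i'=0$. Among
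the remaining labels, if there are any, choose $o$ with $m_o$ minimal, and
arrange that $\rho(c_o)=\rho'(c_o')=1$. Let $i$ be one of these labels. If
$\delta_i=1$, the inequality is clear. If $\delta_i=0$, the left side is at
most $e$, which suffices unless $m_i=0$. In that case $m_o=0$ as well, so
$i$ shares both colours with $o$, and the left side is $2$. Also $e\ge3$,
since $e=2$ would give $m_i=1$. So~\eqref{eqn:need} holds.
\end{proof}

\subsection{Conclusion}
Conditions (1), (2) and (3) of Definition~\ref{defn:springer} follow from
the discussion preceding Theorem~\ref{thm:main}, which also identifies the
Springer representations.

In~\eqref{eqn:spets} we have $\sigma_j=\sigma_{-j}$, so
$\alpha^*\sim\alpha$. By~\eqref{eqn:conj}, the characters under a
degenerate $\alpha$ are real. Thus every family is stable under complex
conjugation, and Lemma~\ref{lem:PK} applies. Put
\[
\widetilde P_{\psi,\chi}=q^{-a_\psi}P_{\psi,\chi}
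=q^{a_\chi-a_\psi}K^+_{\psi,\chi}(q^{-1}).
\]
Let $\chi$ and $\psi$ lie under $\alpha$ and $\beta$.
By~\eqref{eqn:module}, every power of $t$ in $K^+_{\psi,\chi}$ occurs in
$K_{\beta_1,\alpha}$ for some $\beta_1\in C\beta$. Theorem~\ref{thm:pos}
and Proposition~\ref{prop:degree} therefore show that $\widetilde P$ has
entries in $\N[q]$. This proves (5), and the part of (4) concerning $P$.

The matrix $\widetilde P$ is unitriangular, so its inverse has entries in
$\Z[q]$. By Lemma~\ref{lem:omega}, so does
\[
\Lambda=\widetilde P^{-1}
\bigl(q^{-a_\chi-a_{\chi'}}\omega_{\chi,\chi'}\bigr)_{\chi,\chi'}
(\widetilde P^{-1})^t .
\]
This completes (4). Finally, $K^+$ does not depend on the total order, and
hence neither do $P$ and $\Lambda$. \qed

\end{document}
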